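\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{rem}{Remark}
\newtheorem*{pbm}{Problem}
\newcommand{\mc}{\mathcal}

\begin{document}
\title{Partitions of productively Lindel\"of metrizable spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short direct proof of Aurichi and Tall's theorem that the indestructibly productively Lindel\"of metrizable spaces are exactly the $\sigma$-compact ones.
\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{Mathematics Subject Classification: 54D20, 54B10, 03E35.}
\footnotetext{Key words: productively Lindel\"of, $\sigma$-compact, partition, countably closed forcing.}}

\section{Introduction}

Multiplying by a $\sigma$-compact space never destroys the Lindel\"of property, and it is an old problem whether any other metrizable space behaves this way; see \cite{Michael}, \cite{Alster}, \cite{Moore}, \cite{Tall}. Aurichi and Tall \cite[Theorem 7]{AT} showed that no other does, if the behaviour is required to survive countably closed forcing. Our aim is a simpler proof of their theorem. The terminology is as follows.

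\begin{defn}[\cite{BKR}, \cite{AT}]
Call $X$ \textit{productively Lindel\"of} when $X\times Y$ is Lindel\"of whenever $Y$ is. Call $X$ \textit{indestructibly productively Lindel\"of} when every countably closed partial order forces this to hold. In an extension, $X$ keeps its points and has the topology generated by its old open sets.
\end{defn}

\begin{defn}
A partition of $X$ into nonempty sets, called its \textit{pieces}, is \textit{compact-countable} if each compact subset of $X$ meets only countably many pieces.
\end{defn}

We rely only on textbook facts, chiefly these:

\begin{lem}[{see \cite{Engelking}}]\label{top}
A Lindel\"of metrizable space is second countable and embeds in the Hilbert cube $Q=[0,1]^\omega$. The product of a $\sigma$-compact space and a Lindel\"of space is Lindel\"of.
\end{lem}

\begin{lem}[{see \cite{Kunen}}]\label{seq}
Countably closed forcing adds no $\omega$-sequences of ground model objects. In particular, it preserves $\omega_1$.
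\end{lem}

The proof in \cite{AT} reduces to dimension $0$ by a perfect map, forces $CH$, and then quotes Alster's theorem \cite{Alster} on productively Lindel\"of spaces of weight $\le\aleph_1$. The shortest earlier route we know also forces $CH$, but then uses Michael's argument \cite{Michael}, as presented in \cite[Theorem 2.13]{Tall} and \cite[Section 6]{TT}. There one assumes that $X\subseteq Q$ is not $\sigma$-compact, builds a strictly decreasing $\omega_1$-chain of $G_\delta$'s around $Q\setminus X$, and selects a point from each difference. This yields an uncountable set concentrated on $Q\setminus X$. Isolating its points and deleting the rest of $X$ gives a Lindel\"of space whose product with $X$ is not Lindel\"of.

The proof below dispenses with the chain, the selection and the concentrated set, and makes no appeal to $CH$. We just make the compact subsets of $X$ disjoint and declare the resulting pieces clopen. A single countable subcover then exhibits $X$ as a countable union of compact sets. We retain the use of a collapse from \cite{AT}, and the use of $Q\setminus X$ and the diagonal from \cite{Michael}.

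Section 2 contains the whole proof. Sections 3 and 4 are supplements, treating two other theorems of \cite{AT} on metrizable spaces.

\section{Indestructibly productively Lindel\"of metrizable spaces}

Theorem \ref{main} is the main result. Its topological content is Lemma \ref{part}, which involves neither forcing nor ordinals.

\begin{thm}[\cite{AT}]\label{main}
For metrizable $X$, being indestructibly productively Lindel\"of is equivalent to being $\sigma$-compact.
\end{thm}

\begin{lem}\label{part}
Every compact-countable partition $\mc D$ of a productively Lindel\"of metrizable space $X$ is countable.
\end{lem}

\begin{proof}
As $X$ is Lindel\"of, we may assume $X\subseteq Q$. Let $Y$ be $Q$ with its topology refined by declaring each piece clopen. Each piece, and also $Q\setminus X$, keeps its old subspace topology and so is Lindel\"of.

We claim $Y$ is Lindel\"of. Given an open cover of $Y$, cover $Q\setminus X$ by countably many basic sets $U_n\setminus\bigcup\mc F_n$, each included in a member of the cover, where $U_n$ is open in $Q$ and $\mc F_n\subseteq\mc D$ is finite. Then $K=Q\setminus\bigcup_n U_n$ is a compact subset of $X$. A point not yet covered lies in a piece that meets $K$ or belongs to some $\mc F_n$. There are only countably many such pieces, and each is Lindel\"of, so the claim holds.

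Hence $X\times Y$ is Lindel\"of. So is $\Delta=\{\langle x,x\rangle:x\in X\}$, which is closed already in $X\times Q$. The disjoint open sets $X\times D$, for $D\in\mc D$, cover $\Delta$ and all meet it. Thus $\mc D$ is countable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A metric for $X$ remains one in any countably closed extension, and by Lemma \ref{seq} the family $\mc K$ of compact subsets of $X$ does not change. Indeed, a compact set of the extension is the closure of a countable set, so it lies in the ground model; and the two models agree on its sequential compactness, as on that of any old subset of $X$, since they have the same sequences. In particular, a $\sigma$-compact $X$ stays $\sigma$-compact, hence productively Lindel\"of.

Conversely, let $X$ be indestructibly productively Lindel\"of. Force with the countable partial functions from $\omega_1$ to $\mc K$. This order is countably closed, and the generic function lists $\mc K$ as $\{K_\alpha:\alpha<\omega_1\}$. The nonempty sets among
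\[
D_\alpha=K_\alpha\setminus\bigcup_{\beta<\alpha}K_\beta\qquad(\alpha<\omega_1)
\]
partition $X$, and $K_\alpha$ meets $D_\beta$ only if $\beta\le\alpha$. By Lemma \ref{part}, applied in the extension, only countably many $D_\alpha$'s are nonempty. The corresponding $K_\alpha$'s cover $X$, and this countable subfamily of $\mc K$ is in the ground model by Lemma \ref{seq}.
\end{proof}

\begin{rem}
The space $Y$ is Tychonoff, since it comes from $Q$ by adjoining clopen sets. So the proof is unaffected if ``Lindel\"of'' is taken to include regularity.

When all pieces are singletons, $Y$ is a space of the kind Michael used \cite{Michael}. The statement of Lemma \ref{part} also follows from the criterion of Alas, Aurichi, Junqueira and Tall \cite{AAJT} on finer topologies (see \cite[Theorem 2]{DTZ}), or from a theorem on chains \cite[Theorem 2.1]{RZ} based on Moore's work \cite{Moore}. What we contribute is the simplification: once arbitrary pieces are allowed, the lemma has the short proof above, and the partition it needs requires no construction.
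\end{rem}

\section{The Hurewicz property}

Lemma \ref{part} also gives the theorem on $\mathfrak d=\aleph_1$ from \cite[Section 4]{AT}, without the perfect maps and the characterizations of the Hurewicz property used there. Stronger results are in \cite{RZ}.

\begin{defn}
Write $f\le^*g$ if $f(n)\le g(n)$ for all large $n$. Then $\mathfrak d=\aleph_1$ says that there are $g_\alpha\in\omega^\omega$, $\alpha<\omega_1$, such that every $f\in\omega^\omega$ is $\le^*$ some $g_\alpha$. Call $X$ \textit{Hurewicz} if any open covers $\mc U_n$, $n<\omega$, have finite subfamilies $\mc V_n$ such that each point is in $\bigcup\mc V_n$ for all large $n$. Asking only that each point be in some $\bigcup\mc V_n$ defines \textit{Menger}.
\end{defn}

This implies the form of ``Hurewicz'' in \cite{AT}: if no $\mc V_n$ is a cover, then no set occurs infinitely often among the $\bigcup\mc V_n$'s, so they form an infinite family.

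\begin{thm}[\cite{AT}]
Assume $\mathfrak d=\aleph_1$. If $X$ is metrizable and productively Lindel\"of, then $X$ is Hurewicz.
\end{thm}

\begin{proof}
Since $X$ is Lindel\"of, we may take $\mc U_n=\{U_{nk}:k<\omega\}$. Put $f_x(n)=\min\{k:x\in U_{nk}\}$, and partition $X$ according to the least $\alpha$ with $f_x\le^*g_\alpha$. For compact $K\subseteq X$, the $f_x$'s with $x\in K$ are pointwise bounded by one function, so they are all $\le^*$ one $g_\alpha$. Thus the partition is compact-countable. By Lemma \ref{part}, only countably many $\alpha$'s occur. Take $g$ which is $\ge^*$ all the corresponding $g_\alpha$'s, and let $\mc V_n=\{U_{nk}:k\le g(n)\}$.
\end{proof}

\section{Completely metrizable spaces}

The equivalences in \cite[Section 4]{AT} likewise need no reduction to dimension $0$. The only substantial step is Hurewicz's classical tree argument (see \cite[7.10]{Kechris}), which we write out; no new idea is claimed here. We identify the space $\mathbb P$ of irrationals with $\omega^\omega$.

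\begin{defn}[\cite{Alster}, \cite{BKR}]
Call $X$ \textit{Alster} if, whenever $\mc G$ is a family of $G_\delta$'s and each compact subset of $X$ is covered by finitely many of them, countably many of them cover $X$.
\end{defn}

\begin{thm}[\cite{AT}]
Let $\mc C$ be the class of productively Lindel\"of, completely metrizable spaces. These statements are equivalent:
\begin{enumerate}[a)]
\item all members of $\mc C$ are Menger;
\item all members of $\mc C$ are Alster;
\item all members of $\mc C$ are $\sigma$-compact;
\item $\mathbb P$ is not productively Lindel\"of.
\end{enumerate}
\end{thm}

\begin{proof}
Plainly c) implies a) and b). Compact subsets of metrizable spaces are $G_\delta$'s, so b) implies c). The covers $\mc U_n=\{\{f:f(n)=k\}:k<\omega\}$ show that $\mathbb P$ is not Menger, so a) implies d).

Finally, suppose $X\in\mc C$ is not $\sigma$-compact; we refute d). Fix a complete metric. Let $W$ be the union of all open sets that are included in $\sigma$-compact subsets of $X$. By second countability, $W$ is included in a $\sigma$-compact $S\subseteq X$, so the closed set $F=X\setminus W$ is nonempty. If $V$ is open and $V\cap F$ is totally bounded, then $V$ lies in the $\sigma$-compact set $S\cup\overline{V\cap F}$, whence $V\cap F=\emptyset$. So each nonempty relatively open subset of $F$ includes an infinite $\varepsilon$-separated set, for some $\varepsilon>0$.

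Start with $U_\emptyset=F$. Using small balls about such separated points, choose nonempty relatively open $U_s\subseteq F$, $s\in\omega^{<\omega}$, so that the sets $\overline{U_{s^\frown k}}$, $k<\omega$, form a discrete family in $X$, lie in $U_s$, and have diameter $\le2^{-|s|}$. By induction each family $\{\overline{U_s}:s\in\omega^n\}$ is discrete. Therefore
\[
Z=\bigcap_{n<\omega}\ \bigcup_{s\in\omega^n}\overline{U_s}
\]
is closed, and the map sending $z\in Z$ to the unique $f$ with $z\in\bigcap_n\overline{U_{f\restriction n}}$ is continuous. By completeness it is onto $\mathbb P$. For any Lindel\"of $M$, then, $\mathbb P\times M$ is a continuous image of the closed subspace $Z\times M$ of $X\times M$, and so is Lindel\"of.
\end{proof}

\section{Non-metrizable spaces}

Metrizability cannot simply be dropped from Lemma \ref{part}. The one-point Lindel\"ofication of an uncountable discrete space is productively Lindel\"of, yet its compact sets are finite, so its partition into singletons is compact-countable. Our argument thus does not settle the following question.

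\begin{pbm}[\cite{AT}, \cite{TT}]
Must a $T_3$ space be Alster if it is indestructibly productively Lindel\"of?
\end{pbm}

\end{document}
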